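\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lo}{\mathscr L}
\newcommand{\Ao}{\mathscr A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mx}{\mathcal M}
\newcommand{\Ca}{\mathbf C}
\newcommand{\nS}{\nabla_{\!\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Schauder estimates for Kolmogorov equations with time measurable drift and no H\"ormander condition}
\author{Claude}
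\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kolmogorov operators whose drift matrix and noise directions are arbitrary bounded measurable functions of time, the other coefficients being H\"older continuous in space. Without any H\"ormander or controllability assumption, we show that the Cauchy problem has a unique bounded strong solution, and that its Hessian along the noise obeys a Schauder estimate, integrated in time, with a loss of one logarithm. This loss is optimal. We then give a necessary and sufficient condition for a lossless estimate to hold pointwise in time, in H\"older norms defined by the controllability Gramian. For a constant drift matrix satisfying H\"ormander's condition, we recover the intrinsic estimate of Lucertini, Pagliarani and Pascucci, with no gap between the exponents of the coefficients and of the solution.
\end{abstract}

\noindent\textbf{MSC}: 35B45, 35B65, 35K65, 60J60

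\section{Introduction}

It is by now well understood that Schauder estimates for degenerate Kolmogorov equations require no time regularity of the diffusion coefficients \cite{BB,CHM,DY,HW,LPP}. These results all rest on a H\"ormander condition, which makes the drift spread the noise in every direction at a prescribed rate. Here we remove that condition, and determine what becomes of the estimate of Lucertini, Pagliarani and Pascucci \cite[Theorem 2.7]{LPP} when the drift matrix is merely bounded and measurable in time.

The model to keep in mind is
\begin{equation}\label{model}
 \frac{a(t,v,x)}2\,\partial_{vv}+\ell(t)\,v\,\partial_x+\partial_t ,
\end{equation}
associated with the system $dV_t=\sqrt{a(t,V_t,X_t)}\,dW_t$, $dX_t=\ell(t)V_t\,dt$. The choice $\ell\equiv1$ gives the Langevin operator. In the pricing of Asian options, $\ell$ is an averaging weight and may vanish outside given time windows. For a general $\ell$ there is no dilation structure, and a fundamental solution need not exist.

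Fix $T>0$ and two bounded measurable functions $B:[0,\infty[\,\to\R^{N\times N}$ and $\Sigma:[0,\infty[\,\to\R^{N\times d}$. We write $\nS=\Sigma(t)^*\nabla$ and $\nS^2=\Sigma(t)^*\nabla^2\,\Sigma(t)$, and consider $\Lo=\Ao+Y$, where
\[
 \Ao=\tfrac12A(t,x):\nS^2+\langle b(t,x),\nS\rangle+c(t,x),\qquad Y=\partial_t+\langle B(t)x,\nabla\rangle .
\]
The coefficients are measurable. We always assume that, for all $t\in[0,T]$:
\begin{itemize}
\item[\bf(E)] $A(t,x)$ is a symmetric $d\times d$ matrix with $\mu^{-1}I\le A(t,x)\le\mu I$, for some $\mu\ge1$;
\item[\bf(R)] $A(t,\cdot)$, $b(t,\cdot)$, $c(t,\cdot)$ have norm at most $M$ in the Euclidean H\"older space $C^\kappa(\R^N)$, for some $\kappa\in\,]0,1]$.
\end{itemize}
The operators of \cite{LPP} have $\Sigma=(I_d\ \,0)^*$ and a constant $B$ satisfying H\"ormander's condition. Their anisotropically H\"older coefficients satisfy (R). Our results concern the Cauchy problem
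\begin{equation}\label{CP}
 \Lo u=f\quad\text{on }]0,T[\,\times\R^N,\qquad u(T,\cdot)=g,
\end{equation}
and are of two kinds.
\begin{itemize}
\item \emph{Integrated in time.} Theorem \ref{thA} makes no further assumption on $B$ and $\Sigma$. For $\beta$-H\"older data, problem \eqref{CP} is well posed, and the modulus of continuity of $\nS^2u(t,\cdot)$, integrated in $t$, is $O(r^\beta\log\frac1r)$. The logarithm cannot be improved, and $\nS^2u$ need not be bounded uniformly in time.
\item \emph{Pointwise in time.} Theorem \ref{thB} characterizes, by a single inequality on the controllability Gramian, the pairs $(B,\Sigma)$ for which the lossless estimate holds. The inequality is true for all constant pairs, whatever their Kalman rank. The main theorem of \cite{LPP} follows in a sharper form (Corollary \ref{cor}).
\end{itemize}

The obstacle in Theorem \ref{thA} is that the second derivatives of the frozen Gaussian kernels obey no bound of order $(s-t)^{-1}$, so the usual parametrix estimates are unavailable. However, these derivatives are controlled by the time derivative of the logarithm of the determinant of the Gramian. At frequency $2^j$ they therefore cost only a factor $j$. This factor is absorbed on polynomially many time intervals, while the maximum principle prevents any growth from one interval to the next. The outcome is an estimate with a polylogarithmic loss, whose constant is independent of $\Sigma$. Applying it again, in coordinates renormalized each time the Gramian doubles, leaves a single logarithm.

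Section \ref{s2} introduces the norms, states the results and compares them with earlier work. Theorem \ref{thA} is proved in Section \ref{s3}, and Theorem \ref{thB} and Corollary \ref{cor} in Section \ref{s4}.

\section{Schauder estimates}\label{s2}

We write $u(t)=u(t,\cdot)$, and $\|\cdot\|$ for the supremum norm on $\R^N$. For $\theta\in\,]0,1]$, $C^\theta$ is the space of bounded $\theta$-H\"older functions, so that $C^1$ means Lipschitz. We set $C^0=C_b$ and
\[
 \tau_h\phi=\phi(\cdot+h),\qquad \delta_h=\tau_h-1,\qquad \omega(\phi;r)=\sup_{|h|\le r}\|\delta_h\phi\| .
\]
A jointly measurable $f$ belongs to $L^1(C^\theta)$ if $f(t)\in C^\theta$ for a.e.\ $t$ and $\int_0^T\|f(t)\|_{C^\theta}dt<\infty$. The space $L^1_{\rm loc}(]0,T[;C_b)$ is understood in the same way.

\subsection{H\"older spaces}

Let $R(s,t)x$ be the value at time $s$ of the solution of $\dot y=B(\cdot)y$, $y(t)=x$. The controllability Gramian and the associated, possibly degenerate, ellipsoids are
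\[
 \Cc(t,s)=\int_t^sR(t,r)\Sigma(r)\Sigma(r)^*R(t,r)^*dr,\qquad E_t(\rho)=\{\Cc(t,t+\rho^2)^{1/2}z:\ |z|\le1\}.
\]

\begin{definition}[Gramian H\"older norms]\label{defG}
For $t\in[0,T]$, $m\in\{1,2,3\}$ and $\beta\ge0$, set
\[
 [\phi]^{(m)}_{t,\beta}=\sup_{0<\rho\le\sqrt T}\ \sup_{h_1,\dots,h_m\in E_t(\rho)}\rho^{-\beta}\|\delta_{h_1}\cdots\delta_{h_m}\phi\|,\qquad
 \|\phi\|^{(m)}_{t,\beta}=\|\phi\|+[\phi]^{(m)}_{t,\beta}.
\]
\end{definition}

We speak of the \emph{classical setting} when $\Sigma=(I_d\ \,0)^*$ and $B$ is constant and in the block form that expresses H\"ormander's condition \cite{LP}. This means that $\R^N=\R^{d_0}\times\dots\times\R^{d_q}$ with $d_0=d$, that the block $(j,j-1)$ of $B$ has rank $d_j$ for $1\le j\le q$, and that all blocks below these vanish. A coordinate $x_i$ in the $j$-th block has weight $w_i=2j+1$. We put $|x|_B=\sum_i|x_i|^{1/w_i}$ and write $\nabla_d$ for $\nS$.

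\begin{definition}[Anisotropic and intrinsic norms, as in \cite{LPP}]
In the classical setting, let $\Ca^0=C_b$ and
\[
 \|\phi\|_{\Ca^\beta}=\begin{cases}
 \|\phi\|+\sup_{h\ne0}|h|_B^{-\beta}\|\delta_h\phi\|,&0<\beta\le1,\\[2pt]
 \|\phi\|+\|\nabla_d\phi\|_{\Ca^{\beta-1}}+\sup_{0\neq h\in\{0\}\times\R^{N-d}}|h|_B^{-\beta}\|\delta_h\phi\|,&1<\beta<3.
 \end{cases}
\]
For $\alpha\in\,]0,1[$, the intrinsic norm on $]0,t[\,\times\R^N$ is, up to equivalence,
\[
 \|u\|_{\Ca^{2+\alpha}_t}=\sup_{0<s<t}\big(\|u(s)\|_{\Ca^{2+\alpha}}+\|Yu(s)\|_{\Ca^\alpha}\big)
 +\sum_{m=1}^2\ \sup_{0<s<s'<t}\frac{\|\nabla_d^mu(s',e^{(s'-s)B}\,\cdot)-\nabla_d^mu(s)\|}{(s'-s)^{(2+\alpha-m)/2}} .
\]
\end{definition}

\subsection{Main results}

For a general function $u$, we understand $\nS u(t,x)$ and $\nS^2u(t,x)$ as the gradient and the Hessian of $z\mapsto u(t,x+\Sigma(t)z)$ at $z=0$. The next notion is that of \cite{LPP}.

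\begin{definition}[Strong Lie solution]
A solution of \eqref{CP} is a continuous function $u$ on $]0,T]\times\R^N$ with $u(T)=g$, such that $\nS u,\nS^2u\in L^1_{\rm loc}(]0,T[;C_b)$ and
\[
 u(s,R(s,t)x)=u(t,x)+\int_t^s(f-\Ao u)(r,R(r,t)x)\,dr,\qquad 0<t<s<T,\ x\in\R^N .
\]
In this case we write $Yu=f-\Ao u$.
\end{definition}

\begin{theorem}\label{thA}
Assume {\rm(E)} and {\rm(R)}, and let $0<\beta\le\kappa$. For every $g\in C^\beta$ and $f\in L^1(C^\beta)$, problem \eqref{CP} has a unique bounded solution $u$. With $D=\|g\|_{C^\beta}+\int_0^T\|f(t)\|_{C^\beta}dt$, it satisfies
\begin{gather}
 \sup_{0<t\le T}\|u(t)\|_{C^\beta}+\int_0^T\big(\|\nS u(t)\|+\|\nS^2u(t)\|\big)dt\le CD,\label{A1}\\
 \int_0^T\omega\big(\nS^2u(t);r\big)\,dt\le CD\,r^\beta\log\frac1r,\qquad 0<r\le\tfrac12.\label{A2}
\end{gather}
If $f=0$, then for every $\theta\in\,]0,\kappa[$ we also have
\begin{equation}\label{A3}
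 |u(t,x+\Cc(t,T)^{1/2}z)-u(t,x)|\le C\,|z|^\theta\|g\|,\qquad 0<t<T,\ x,z\in\R^N.
\end{equation}
The constants depend only on $N,d,T,\mu,\kappa,M,\beta,\theta$ and the supremum norms of $B$ and $\Sigma$.
\end{theorem}

In particular, $\nS^2u\in L^1(C^{\beta'})$ for all $\beta'<\beta$. Estimate \eqref{A3} is a smoothing effect in all controllable directions, however weak the controllability is. Two examples with $a\equiv1$ in \eqref{model} show that the form of the theorem is forced.

\begin{example}[The logarithm is optimal]
Let $\ell=0$, let $\Theta$ be the standard normal distribution function, and let $g=\lambda^{-\beta}\Theta(\lambda v)\cos\lambda x$ with $\lambda$ large and $f=0$. Then $\|g\|_{C^\beta}\le C$ and $u=\lambda^{-\beta}\Theta\big(v/\sqrt{T-t+\lambda^{-2}}\big)\cos\lambda x$. An increment $\pi/\lambda$ in $x$ gives
\[
 \omega(\partial_{vv}u(t);\pi/\lambda)\ge C^{-1}\lambda^{-\beta}(T-t+\lambda^{-2})^{-1}.
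\]
The integral in time is of order $\lambda^{-\beta}\log\lambda$, so \eqref{A2} is attained. The same functions show that \eqref{A2} fails if the $L^1$ norm in time is replaced by an $L^p$ norm with $p>1$, and that \eqref{A1} fails for $\beta=0$.
\end{example}

\begin{example}[The Hessian is not bounded uniformly in time]\label{ex2}
Let $0<t_0<T$, $\ell=\mathbf 1_{\{t<t_0\}}$, $g=0$ and $f=\lambda^{-\alpha/3}\cos(\lambda x)\mathbf 1_{\{t>t_0\}}$. For $\lambda\ge1$, these sources are bounded in the Langevin space $\Ca^\alpha$, uniformly in time. For $0<s<t_0$,
\[
 u(t_0-s,v,x)=-(T-t_0)\lambda^{-\alpha/3}e^{-\lambda^2s^3/6}\cos\lambda(x+sv).
\]
Hence $\|\partial_{vv}u(t_0-\lambda^{-2/3})\|$ is of order $\lambda^{(2-\alpha)/3}$. Thus the estimate of \cite{LPP} does not extend verbatim to measurable $B$.
\end{example}

We now identify the cases in which a pointwise estimate survives. We say that \emph{condition} (G) \emph{holds on} $[0,\tau]$ if there is $K\ge1$ such that
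\begin{equation}\tag{G}
 (s-t)\,\Sigma(t)\Sigma(t)^*\le K\,\Cc(t,s)\qquad\text{for a.e. }t\in[0,\tau[\text{ and all }s\in\,]t,\tau].
\end{equation}
The times $t$ at which this inequality holds for all such $s$ are called \emph{good}. In control terms, the state $\Sigma(t)z$ can be steered to zero by time $s$ with energy at most $K|z|^2/(s-t)$. For $\varphi\ge0$ we put $\Mx\varphi(t)=\sup_{0<\eta\le T-t}\frac1\eta\int_t^{t+\eta}\varphi$.

\begin{theorem}\label{thB}
Let $\alpha\in\,]0,1[$.
\begin{itemize}
\item[(i)] Assume {\rm(E)}, {\rm(R)}, and {\rm(G)} on $[0,2T]$. Suppose that $A(t),b(t),c(t)$ have $\|\cdot\|^{(1)}_{t,\alpha}$-norm at most $M'$ for all $t\in[0,T]$. Let $g\in C_b$ and $f\in L^1(C_b)$ be such that $\varphi(t):=\|f(t)\|^{(1)}_{t,\alpha}$ is integrable. Then \eqref{CP} has a unique bounded solution. For all $\beta\in[0,2+\alpha]$ and $0<t<T$,
\begin{equation}\label{B1}
 \|u(t)\|^{(3)}_{t,2+\alpha}\le C\Big((T-t)^{-\frac{2+\alpha-\beta}2}\|g\|^{(3)}_{T,\beta}+\Mx\varphi(t)\Big).
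\end{equation}
At good times, the right-hand side also bounds $\|\nS u(t)\|^{(2)}_{t,1+\alpha}+\|\nS^2u(t)\|^{(1)}_{t,\alpha}$. The constant depends only on $N,d,T,\mu,K,M',\alpha,\beta$, and it also serves for every earlier terminal time.
\item[(ii)] Conversely, let $A=I$ and $b,c,f=0$. Suppose that, with a fixed constant $C$, for every terminal time $\tau\le T$ and every datum $g\in C_b^\infty$ the solution satisfies
\begin{equation}\label{B2}
 \|\nS^2u(t)\|^{(1)}_{t,\alpha}\le C(\tau-t)^{-\frac{2+\alpha}2}\|g\|\qquad\text{for a.e. }t<\tau.
\end{equation}
Then {\rm(G)} holds on $[0,T]$.
\end{itemize}
\end{theorem}

Thus the lossless estimates hold on all bounded time intervals if and only if (G) does. For $g=0$, the maximal function in \eqref{B1} covers two kinds of sources at once:
\begin{itemize}
\item if $\varphi(t)\le(T-t)^{-\gamma}$ with $0\le\gamma<1$, then $\Mx\varphi(t)\le(T-t)^{-\gamma}/(1-\gamma)$, which is the weight of \cite{LPP};
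\item if $\varphi\in L^p(0,T)$ with $1<p\le\infty$, then the left-hand side of \eqref{B1} is in $L^p(0,T)$, by the Hardy--Littlewood theorem.
\end{itemize}

\begin{corollary}\label{cor}
In the classical setting, assume {\rm(E)}, and let $A(t),b(t),c(t)$ be bounded in $\Ca^\alpha$ uniformly in $t$, with $\alpha\in\,]0,1[$. Let $\beta\in[0,2+\alpha]$, $\gamma\in[0,1[$, $g\in\Ca^\beta$ and $F:=\sup_s(T-s)^\gamma\|f(s)\|_{\Ca^\alpha}<\infty$. Then \eqref{CP} has a unique bounded solution, and
\begin{equation}\label{C1}
 \|u\|_{\Ca_t^{2+\alpha}}\le C\Big((T-t)^{-\frac{2+\alpha-\beta}2}\|g\|_{\Ca^\beta}+(T-t)^{-\gamma}F\Big),\qquad 0<t<T,
\end{equation}
with $C$ independent of $t$, $f$ and $g$.
\end{corollary}

\begin{remark}\label{remG}
Condition (G) says that $|p(t)|^2\le\frac K{s-t}\int_t^s|p|^2$ for all functions $p(r)=\Sigma(r)^*R(0,r)^*\xi$, $\xi\in\R^N$. It holds on bounded intervals if the components of these functions solve one fixed linear ODE with constant coefficients. Indeed, after rescaling $[t,s]$ to $[0,1]$, the coefficients of the ODE stay bounded, and the inequality follows by compactness. This covers all constant pairs $(B,\Sigma)$, by the Cayley--Hamilton theorem. It also covers \eqref{model} with a polynomial $\ell$, whose zeros may have any order.

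For \eqref{model} we have $p(r)=\xi_1-\xi_2\int_0^r\ell$. From this one sees that (G) holds for $\ell=\mathbf 1_{\{t>t_0\}}$, and fails for $\ell=\mathbf 1_{\{t<t_0\}}$, in agreement with Example \ref{ex2}.
\end{remark}

\subsection{Comparison with the literature}

Global estimates in anisotropic spaces go back to Lunardi \cite{Lu}. In the classical setting, \eqref{C1} is \cite[Theorem 2.7]{LPP}, where the coefficients are required to lie in $\Ca^{\bar\alpha}$ with $\bar\alpha>\alpha$. Estimates without this gap were known in several cases. Biagi and Bramanti \cite{BB} treat homogeneous $B$, while Henderson and Wang \cite{HW} and Dong and Yastrzhembskiy \cite{DY} treat the Langevin operator. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} obtain the anisotropic estimate with $\beta=2+\alpha$ and $\gamma=0$ for chains with nonlinear, time measurable drift, under a uniform weak H\"ormander condition. The main novelty here is therefore the removal of H\"ormander's condition, rather than the endpoint exponent. Dong and Wang \cite{DW} show that regularity of the data in the degenerate variables cannot simply be dropped, even for the Langevin operator.

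Time dependent drift matrices were considered by Marino \cite[Section 6]{Ma} under a time dependent Kalman condition. Cerrai and Lunardi \cite{CL} and De Fazio \cite{DF} prove Schauder estimates for non-autonomous Ornstein--Uhlenbeck operators in Hilbert spaces. They assume power bounds for the inverse Gramian, on the whole space or on a subspace, and (G) is a condition of this family. Kim and Kim \cite{KK} allow arbitrary degeneracy in an $L^p$ estimate weighted by a lower bound for the diffusion matrix, and this weight vanishes when $d<N$. Marino, Menozzi and Priola \cite{MMP} show that the estimates for a hypoelliptic operator survive the addition of a degenerate second order term. In these works the second order coefficients do not depend on $x$. We know of no earlier Schauder estimate that allows H\"older dependence on $x$ together with arbitrary measurable $B$ and $\Sigma$. We do not treat nonlinear degenerate drifts, and we do not know whether (R) can be relaxed to a Dini condition.

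Several of our tools are borrowed. Identity \eqref{logdet} is the continuous form of a determinant argument from stochastic regression \cite{LW}. The logarithmic inequalities are of Brezis--Gallouet type \cite{BG}. The maximum principle was applied to differences by Brandt \cite{Br}, and Littlewood--Paley methods were used for kinetic Schauder estimates in \cite{HWZ}. Shifting a solution along a control path is familiar from coupling arguments, see \cite{GW}. The freezing in Section \ref{s4} is the forward one of \cite{CHM}, and Schauder estimates that are $L^p$ in time are due to Krylov \cite{Kr} in the uniformly parabolic case.

\section{Proof of Theorem \ref{thA}}\label{s3}

The substitution $u(t,x)\mapsto u(t,R(t,0)x)$ turns $Y$ into $\partial_t$ and $\Sigma(t)$ into $R(0,t)\Sigma(t)$. It preserves $\nS u$, $\nS^2u$, the norms of Definition \ref{defG} and condition (G), and it changes Euclidean H\"older norms by bounded factors. Hence, until Section \ref{s43}, we assume that
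\[
 B=0,\qquad \Lo=\partial_t+\Ao,\qquad \Cc(t,s)=\int_t^s\Sigma(r)\Sigma(r)^*dr .
\]

A measurable function of $(t,x)$ is called \emph{smooth} if it has bounded $x$-derivatives of all orders, including order zero. It is \emph{regular} if, in addition, it is a primitive in time of a smooth function. We say that $\Lo$ is \emph{normalized} on $J=[t_0,t_1]\subset[0,T]$ if $A,b,c$ are smooth and $\Cc(t_0,t_1)\le I$. We set
\[
 V_J(u)=\sup_{t\in J}\|u(t)\|+\int_J\big(\|\nS u(t)\|+\|\nS^2u(t)\|\big)dt,\qquad
 D_\theta(u)=\|u(t_1)\|_{C^\theta}+\int_J\|\Lo u(t)\|_{C^\theta}dt,
\]
and drop the subscript $J$ when it is clear. In this section, constants depend only on $N,d,T,\mu,\kappa,M$ and the H\"older exponents involved. For a normalized operator, they depend neither on $\Sigma$ nor on the derivatives of the coefficients.

We first deduce the theorem from Lemma \ref{FK} and Propositions \ref{rough}, \ref{smoothing} and \ref{sharp}, which are proved afterwards. After a dilation of $x$, we may suppose that $\Cc(0,T)\le I$.

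\begin{proof}[Proof of Theorem \ref{thA} (estimates for regular solutions)]
Let the coefficients be smooth and let $u$ be regular, so that $D=D_\beta(u)$. By \eqref{r1}, $V(u)\le CD$. For $0<|h|\le1$,
\[
 \Lo\delta_hu=\delta_hf-\tfrac12\delta_hA:\tau_h\nS^2u-\langle\delta_hb,\tau_h\nS u\rangle-\delta_hc\,\tau_hu .
\]
Since $\beta\le\kappa$, we get $D_0(\delta_hu)\le CD|h|^\beta$. By \eqref{r2}, we also have $D_{\beta/2}(\delta_hu)\le CD$. The first bound and the maximum principle \eqref{mp} complete the proof of \eqref{A1}. Proposition \ref{sharp}, with $\theta=\beta/2$ and $j=\lceil4\log_2(2/|h|)\rceil$, gives
\[
 \int_0^T\|\delta_h\nS^2u(t)\|\,dt\le CD\big(j|h|^\beta+2^{-j\beta/4}\big)\le CD|h|^\beta\log\frac2{|h|}.
\]
Averaging $\|\delta_h\phi\|\le\|\delta_k\phi\|+\|\delta_{h-k}\phi\|$ over $|k|\le r$ yields $\omega(\phi;r)\le Cr^{-N}\int_{|k|\le2r}\|\delta_k\phi\|dk$, and \eqref{A2} follows.

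For \eqref{A3}, apply Proposition \ref{smoothing} on $[t,T]$ with $G_0=\eps^2I$ and $g_0=g$. Then let $\eps\to0$, using \eqref{mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (well-posedness)]
Uniqueness follows from Lemma \ref{FK}. For existence, mollify the coefficients and the data in $x$ at scale $1/n$, after replacing $f(t)$ by $0$ whenever $\|f(t)\|>n$. Let $u_n$ be the regular solution of $\Lo_nu_n=f_n$, $u_n(T)=g_n$. Then
\[
 \Lo_n(u_n-u_m)=f_n-f_m+(\Lo_m-\Lo_n)u_m .
\]
The coefficients converge in $C^{\beta/2}$ uniformly in $t$, and the data converge in $C^{\beta/2}$ and $L^1(C^{\beta/2})$. By \eqref{r2}, the functions $u_m,\nS u_m,\nS^2u_m$ are bounded in $L^1(C^{\beta/2})$. So the right-hand side tends to zero in $L^1(C^{\beta/2})$, and \eqref{r1} gives $V(u_n-u_m)\to0$.

Thus $u_n$ converges uniformly, and along a subsequence $\nS u_n(t)$ and $\nS^2u_n(t)$ converge uniformly for a.e.\ $t$. The limit solves \eqref{CP}. It satisfies \eqref{A1}--\eqref{A3} by Fatou's lemma.
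\end{proof}

\subsection{Preliminary results}

The equation $dX_s=\Sigma(s)\big(b(s,X_s)ds+A^{1/2}(s,X_s)dW_s\big)$, $X_t=x$, has bounded measurable coefficients that are continuous in space. It therefore has a weak solution \cite[Theorem 6.1.7]{SV}. We fix one and put $e_s=\exp\int_t^sc(r,X_r)dr$.

\begin{lemma}\label{FK}
If $u$ is a bounded solution of \eqref{CP} with $f\in L^1(C_b)$, then
\begin{equation}\label{fk}
 u(t,x)=\E\Big[e_T\,g(X_T)-\int_t^Te_s\,f(s,X_s)\,ds\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $u^\eps$ be a mollification of $u$ in $x$, and apply It\^o's formula to $e_su^\eps(s,X_s)$ on $[t,T']$, with $T'<T$. Mollification commutes with $\partial_t$ and $\nS$. Hence $\Lo u^\eps\to f$ pointwise in $x$ for a.e.\ time, with a bound in $L^1(t,T')$. Let $\eps\to0$ and then $T'\to T$.
\end{proof}

The same formula holds for any terminal time. It gives the maximum principle, for regular $u$ on $J$,
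\begin{equation}\label{mp}
 \sup_{t\in J}\|u(t)\|\le CD_0(u).
\end{equation}
If the coefficients and the data are smooth, it is classical that \eqref{fk} defines a regular solution; see \cite[Section 3.2]{SV}. The bounds on its $x$-derivatives involve no regularity in time, so measurable coefficients are reached by mollifying in $t$. Let $P_{t,s}\phi$ be the value at time $t$ of the solution with zero source and datum $\phi$ at time $s$. Then \eqref{fk} gives Duhamel's formula $u(t)=P_{t,t_1}u(t_1)-\int_t^{t_1}P_{t,s}\Lo u(s)\,ds$.

We use Landau's inequality along the directions $\Sigma(t)z$:
\begin{equation}\label{landau}
 \|\nS\phi\|^2\le C\|\phi\|\,\|\nS^2\phi\|.
\end{equation}
We denote by $\Gamma_G$ the centred Gaussian measure with covariance $G\ge0$. If $Z$ has law $\Gamma_G$ and $k_i=G^{1/2}z_i$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
 |\partial_{k_1}\cdots\partial_{k_n}(\Gamma_G*\phi)(x)|\le C_n|z_1|\cdots|z_n|\,\big(\E|\phi(x+Z)|^2\big)^{1/2}.
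\end{equation}

\begin{remark}[Renormalization]\label{ren}
Let $0<G\le2I$. The substitution $x=G^{1/2}y$ replaces $\Sigma$ by $G^{-1/2}\Sigma$ and $\Cc$ by $G^{-1/2}\Cc\,G^{-1/2}$. It preserves (E), it preserves (R) with $2M$ in place of $M$, and it leaves $V_J(u)$ unchanged. If the coefficients are smooth and $\Cc(t_0,t_1)\le G$, the new operator is normalized on $[t_0,t_1]$.
\end{remark}

Let $\chi\in C_c^\infty(\R^N)$ be even, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Let $S_j$ be the Fourier multiplier in $x$ with symbol $\chi(2^{-j}\xi)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, so that $S_{j-3}\Delta_j=0$ for $j\geq1$. We have $\|\phi-S_j\phi\|\le C2^{-j\theta}\|\phi\|_{C^\theta}$. The operator $S_j$ commutes with $\partial_t$ and $\nS$, and $\|S_j(a\phi)-aS_j\phi\|\le C2^{-j\kappa}\|a\|_{C^\kappa}\|\phi\|$. Therefore
\begin{equation}\label{comm}
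 \int_J\|\Lo S_ju-S_j\Lo u\|\,dt\le C2^{-j\kappa}V(u).
\end{equation}

We call $\phi$ \emph{$j$-band-limited} if its spectrum lies in $\{|\xi|\le2^j\}$, with $j\ge0$. In this case $\|\phi\|_{C^\theta}\le C2^{j\theta}\|\phi\|$, and
\begin{equation}\label{repr}
 \phi=\Gamma_{\eps^2I}*\psi_\eps*\phi,\qquad \eps=2^{-j},\quad\psi_\eps=\eps^{-N}\psi(\cdot/\eps),
\end{equation}
where $\psi$ is a fixed real Schwartz function with $\hat\psi(\xi)=e^{|\xi|^2/2}$ for $|\xi|\le2$.

\subsection{Estimates with a polylogarithmic loss}

We put $p=2+2/\kappa$.

\begin{lemma}\label{band}
Let $\Lo$ be normalized on $J$. Let $v$ be regular, with $v(t)$ $j$-band-limited for all $t$, where $j\ge1$. Then $V(v)\le Cj^pD_0(v)$.
\end{lemma}

\begin{proof}
We may assume that $j$ is larger than any given constant. Write $\eps=2^{-j}$, $w=\nS^2v$ and $D_0=D_0(v)$. For $t\le r$, set
\begin{equation}\label{logdet}
 k(t,r)=\tr\big(\Sigma(t)^*(\Cc(t,r)+\eps^2I)^{-1}\Sigma(t)\big)=-\partial_t\log\det(\Cc(t,r)+\eps^2I).
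\end{equation}
Since $\Cc(t_0,r)\le I$, we have
\begin{equation}\label{kint}
 \int_{t_0}^rk(t,r)\,dt\le N\log(1+\eps^{-2})\le Cj .
\end{equation}

Fix $J'=[t',s]\subset J$, put $\eta=\tr\Cc(t',s)$, and fix $x_0\in\R^N$. Let $\widetilde\Cc(t,r)=\int_t^r\Sigma(r')A(r',x_0)\Sigma(r')^*dr'$, which lies between $\mu^{-1}\Cc(t,r)$ and $\mu\,\Cc(t,r)$. For $t\in J'$,
\[
 v(t)=\Gamma_{\widetilde\Cc(t,s)}*v(s)-\int_t^s\Gamma_{\widetilde\Cc(t,r)}*F(r)\,dr,\qquad
 F=\Lo v-\langle b,\nS v\rangle-cv-\tfrac12\big(A-A(\cdot,x_0)\big):w .
\]
Convolve this identity with $\Gamma_{\eps^2I}*\psi_\eps$. By \eqref{repr}, the left-hand side is unchanged, and on the right the covariances become $\widetilde\Cc+\eps^2I$. Moreover,
\[
 |\psi_\eps*F(r)(x_0+y)|\le C\big(\|\Lo v(r)\|+\|\nS v(r)\|+\|v(r)\|+(|y|+\eps)^\kappa\|w(r)\|\big).
\]
Apply $\nabla^2_{\Sigma(t)}$ at $x_0$ and use \eqref{ibp}, noting that $\tr(\widetilde\Cc+\eps^2I)\le\mu\eta+N\eps^2$. The resulting bound does not depend on $x_0$:
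\[
 \|w(t)\|\le Ck(t,s)\|v(s)\|+C\int_t^sk(t,r)\Big(\|\Lo v(r)\|+\|\nS v(r)\|+\|v(r)\|+(\eta^{\kappa/2}+\eps^\kappa)\|w(r)\|\Big)dr .
\]
Let $W=\int_{J'}\|w\|\,dt$, which is finite. Integrating over $t\in J'$ and using \eqref{kint}, \eqref{mp} and \eqref{landau}, we find
\[
 W\le Cj\Big(D_0+(D_0W)^{1/2}+(\eta^{\kappa/2}+2^{-j\kappa})W\Big).
\]
If $j$ is large and $\eta\le\eta_0j^{-2/\kappa}$ for a small constant $\eta_0$, the last term is absorbed, and $W\le Cj^2D_0$. Since $\tr\Cc(t_0,t_1)\le N$, the interval $J$ is the union of at most $Cj^{2/\kappa}$ such intervals. Hence $\int_J\|w\|\,dt\le Cj^pD_0$. The other terms of $V(v)$ are bounded by \eqref{mp} and \eqref{landau}.
\end{proof}

\begin{proposition}\label{rough}
Let $\Lo$ be normalized on $J$ and let $u$ be regular. For $\theta\in\,]0,1]$ and $j\ge1$,
\begin{equation}\label{r1}
 V(u)\le Cj^p\big(D_0(u)+2^{-j\theta}D_\theta(u)\big).
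\end{equation}
For $0<\theta'<\theta\le\kappa$,
\begin{equation}\label{r2}
 \sum_{m=0}^2\int_J\|\nS^mu(t)\|_{C^{\theta'}}dt\le CD_\theta(u).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{band} and \eqref{comm} give, for $i,j\ge1$,
\[
 V(S_ju)\le Cj^p\big(D_0(u)+2^{-j\kappa}V(u)\big),\qquad
 V(\Delta_iu)\le Ci^p\big(2^{-i\theta}D_\theta(u)+2^{-i\kappa}V(u)\big).
\]
The series $u=S_ju+\sum_{i>j}\Delta_iu$ converges uniformly with all its $x$-derivatives. Thus
\[
 V(u)\le Cj^p\big(D_0(u)+2^{-j\theta}D_\theta(u)\big)+Cj^p2^{-j\kappa}V(u).
\]
For $j$ larger than a constant the last term is absorbed. This proves \eqref{r1} for such $j$, and then for all $j\ge1$ with a larger $C$.

If $\theta\le\kappa$, we now have $V(\Delta_iu)\le C(1+i)^p2^{-i\theta}D_\theta(u)$ for all $i\ge0$. The left-hand side of \eqref{r2} is at most $C\sum_i2^{i\theta'}V(\Delta_iu)$, and this series converges.
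\end{proof}

\subsection{Smoothing and the optimal logarithm}

\begin{proposition}\label{smoothing}
Let the coefficients be smooth. Let $G_0\ge0$ be such that $G=\Cc(t_0,t_1)+G_0$ satisfies $0<G\le2I$. If $g_0\in C_b^\infty$ and $u(t)=P_{t,t_1}(\Gamma_{G_0}*g_0)$, then
\[
 \|u(t_0,G^{1/2}\,\cdot)\|_{C^\theta}\le C\|g_0\|,\qquad 0<\theta<\kappa .
\]
\end{proposition}

\begin{proof}
By Remark \ref{ren}, we may assume that $G=I$, so that $\Lo$ is normalized. For $|h|\le1$, set $h(t)=(\Cc(t,t_1)+G_0)h$. Then
\[
 h(t_0)=h,\qquad h(t_1)=G_0h,\qquad h'=-\Sigma\Sigma^*h,\qquad |h(t)|\le|h|,\qquad\int_J|\Sigma^*h|^2dt\le|h|^2.
\]
The function $v(t,x)=u(t,x+h(t))-u(t,x)$ is regular, and
\[
 \|\Lo v(t)\|\le|\Sigma(t)^*h|\,\|\nS u(t)\|+C|h|^\kappa\sum_{m=0}^2\|\nS^mu(t)\| .
\]
By \eqref{landau}, $\int_J\|\nS u\|^2dt\le CV(u)^2$, so that $\int_J\|\Lo v\|dt\le C|h|^\kappa V(u)$. By \eqref{ibp}, $\|v(t_1)\|\le C|G_0^{1/2}h|\,\|g_0\|\le C|h|\,\|g_0\|$. The maximum principle applied to $v$ now gives
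\begin{equation}\label{shift}
 \|u(t_0)\|_{C^\kappa}\le C\big(\|g_0\|+V(u)\big).
\end{equation}

Let $u_j$ be the solution obtained by replacing $g_0$ with $\Delta_jg_0$. By \eqref{mp}, $u=\sum_{j\ge0}u_j$ uniformly. The datum of $u_j$ is $j$-band-limited, so \eqref{r1} with $\theta=1$ and \eqref{shift} give
\[
 V(u_j)+\|u_j(t_0)\|_{C^\kappa}\le C(1+j)^p\|g_0\| .
\]
For $j\ge1$ we have $S_{j-3}u_j(t_1)=0$. Hence \eqref{mp} and \eqref{comm} give $\|S_{j-3}u_j(t_0)\|\le C2^{-j\kappa}V(u_j)$. We also have $\|(1-S_{j-3})u_j(t_0)\|\le C2^{-j\kappa}\|u_j(t_0)\|_{C^\kappa}$. Therefore $\|u_j(t_0)\|\le C(1+j)^p2^{-j\kappa}\|g_0\|$. Interpolating with the $C^\kappa$ bound, we obtain
\[
 \|u_j(t_0)\|_{C^\theta}\le C(1+j)^p2^{-j(\kappa-\theta)}\|g_0\|,
\]
and it remains to sum over $j$.
\end{proof}

\begin{proposition}\label{sharp}
Let $\Lo$ be normalized on $J$ and let $u$ be regular. For $\theta\in\,]0,1]$ and $j\ge1$,
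\[
 V(u)\le C\big(j\,D_0(u)+2^{-j\theta/2}D_\theta(u)\big).
\]
\end{proposition}

\begin{proof}
By Duhamel's formula, $V_J(u)\le V_J(P_{\cdot,t_1}u(t_1))+\int_JV_{[t_0,s]}(P_{\cdot,s}\Lo u(s))\,ds$. So it is enough to treat $u(t)=P_{t,t_1}g$. We split $g=S_jg+(g-S_jg)$. Since $\|g-S_jg\|_{C^{\theta/2}}\le C2^{-j\theta/2}\|g\|_{C^\theta}$, the second part is handled by \eqref{r1} with $j=1$. By \eqref{repr}, $S_jg=\Gamma_{\eps^2I}*g_0$ with $\eps=2^{-j}$ and $\|g_0\|\le C\|g\|$. It remains to show that $v(t)=P_{t,t_1}S_jg$ satisfies $V(v)\le Cj\|g_0\|$.

Put $G(t)=\Cc(t,t_1)+\eps^2I$, so that $\eps^2I\le G(t)\le2I$. The function $\det G$ is continuous and non-increasing. We can therefore choose $t_1=s_0>s_1>\dots>s_n=t_0$, with $n\le Cj$, such that $\det G(s_{m+1})\le2\det G(s_m)$. The eigenvalues of $G(s_m)^{-1}G(s_{m+1})$ are at least $1$ and their product is at most $2$. Hence $G(s_{m+1})\le2G(s_m)$, that is,
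\[
 \Cc(s_{m+1},s_m)\le G(s_m).
\]
In the variables $y=G(s_m)^{-1/2}x$, the operator is thus normalized on $[s_{m+1},s_m]$. In the same variables, Proposition \ref{smoothing} on $[s_m,t_1]$ bounds the $C^{\kappa/2}$ norm of $v(s_m)$ by $C\|g_0\|$. For $m=0$ this is immediate from \eqref{ibp}. By \eqref{r1} and Remark \ref{ren}, we get $V_{[s_{m+1},s_m]}(v)\le C\|g_0\|$, with $C$ independent of $m$. Summing over the $n\le Cj$ intervals concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thB} and Corollary \ref{cor}}\label{s4}

We still assume that $B=0$. Constants now depend only on the quantities listed in Theorem \ref{thB}. We write
\[
 \Phi(t)=\sum_{m=0}^2\|\nS^mu(t)\|,\qquad \mathcal I\varphi(t)=\int_t^T(s-t)^{\frac\alpha2-1}\varphi(s)\,ds .
\]
The proof uses Lemma \ref{emb} and estimates \eqref{I} and \eqref{II} of Proposition \ref{frozen}, which are established below.

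\begin{proof}[Proof of Theorem \ref{thB}(i)]
Suppose first that the coefficients are smooth and that $u$ is regular. The term $\|u(t)\|$ is bounded by \eqref{mp}. By linearity, there are three cases.

\smallskip\noindent\emph{Case $g=0$.} Estimate \eqref{I} with $\tau=T$ reads $\Phi\le C\mathcal I\varphi+C\mathcal I\Phi$. The singular Gronwall lemma \cite[Lemma 7.1.1]{He} gives $\Phi\le C\mathcal I\varphi$. For $s>t$,
\[
 \frac1\eta\int_t^{\min\{s,t+\eta\}}(s-t')^{\frac\alpha2-1}dt'\le C(s-t)^{\frac\alpha2-1},
\]
as one checks separately for $s-t\le2\eta$ and $s-t>2\eta$. By Fubini's theorem and a dyadic decomposition, $\Mx\mathcal I\varphi\le C\mathcal I\varphi\le C\Mx\varphi$. Thus \eqref{II} with $\tau=T$ yields \eqref{B1}.

\smallskip\noindent\emph{Case $f=0$, $\beta>0$.} The exponent $\nu$ in \eqref{I} satisfies $\nu<1$ and $\nu\le(2+\alpha-\beta)/2$. The same Gronwall lemma gives $\Phi(t)\le C(T-t)^{-\nu}\|g\|^{(3)}_{T,\beta}$. The same bound then holds for $\Mx\Phi$, and \eqref{II} yields \eqref{B1}.

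\smallskip\noindent\emph{Case $f=0$, $\beta=0$.} Let $H=\operatorname{ess\,sup}_t(T-t)\Phi(t)$, which is finite. Use \eqref{I} with $\tau=t+\min\{\eta,(T-t)/2\}$, together with \eqref{mp}. This gives
\[
 H\le C(2+T/\eta)\|g\|+C\eta^{\alpha/2}H .
\]
Choosing $\eta$ small, we get $H\le C\|g\|$. Now \eqref{II} with $\tau=(T+t)/2$ yields \eqref{B1}.

\smallskip
Along the way we have also shown that, for a.e.\ $t$,
\begin{equation}\label{dom}
 \Phi(t)\le C\big((T-t)^{-1}\|g\|+\mathcal I\varphi(t)\big).
\end{equation}
The right-hand side is integrable on $[0,T']$ for every $T'<T$.

We now remove the smoothness. Mollification in $x$ increases none of the norms of Definition \ref{defG}. Hence, for smooth data and general coefficients, the solution constructed in Section \ref{s3} satisfies \eqref{B1} and \eqref{dom}. For general data, let $u_n$ be the solution with the truncated and mollified data $g_n,f_n$ used there. We have $g_n\to g$, and $f_n(t)\to f(t)$ for a.e.\ $t$, locally uniformly. Moreover $\|g_n\|\le\|g\|$ and $\|f_n(t)\|\le\varphi(t)$.

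The process in \eqref{fk} has bounded coefficients, so the probability that it leaves a large ball is small, locally uniformly in $(t,x)$. Therefore \eqref{fk} shows that $u_n$ converges locally uniformly on $]0,T]\times\R^N$. Its limit $u$ is bounded and satisfies \eqref{B1}. Since $\Mx\varphi<\infty$ a.e., Lemma \ref{emb} shows that $\nS u_n(t)$ and $\nS^2u_n(t)$ converge locally uniformly for a.e.\ $t$. By \eqref{dom} and dominated convergence, $u$ solves \eqref{CP}.

Uniqueness follows from Lemma \ref{FK}, and the bounds on the derivatives from Lemma \ref{emb}. The argument applies without change to a terminal time smaller than $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
For $g=\cos\langle\xi,\cdot\rangle$, the solution is $u(t)=e^{-q/2}g$, where $q=\langle\Cc(t,\tau)\xi,\xi\rangle$. There is $h\in E_t(\sqrt{\tau-t})$ with $\langle h,\xi\rangle=\sqrt q$. So \eqref{B2} implies
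\[
 |\Sigma(t)^*\xi|^2e^{-q/2}\le C(\tau-t)^{-1-\frac\alpha2},\qquad
 |\Sigma(t)^*\xi|^2e^{-q/2}\,|\sin(\sqrt q/2)|\le C(\tau-t)^{-1}.
\]
By continuity in $(\xi,\tau)$, the exceptional null set of times can be chosen independent of $\xi$ and $\tau$. If $q=0$, the first inequality applied to large multiples of $\xi$ gives $\Sigma(t)^*\xi=0$. If $q>0$, rescale $\xi$ so that $q=1$ and use the second. In both cases $(\tau-t)|\Sigma(t)^*\xi|^2\le K\langle\Cc(t,\tau)\xi,\xi\rangle$, with a fixed $K$.
\end{proof}

\subsection{Preliminary results}

In this subsection and the next, (G) holds on $[0,2T]$, all times lie in $[0,T]$, and all radii lie in $]0,\sqrt T]$. An increment in $\lambda E_t(\rho)$ is a sum of $\lceil\lambda\rceil$ increments in $E_t(\rho)$. Hence dilating the ellipsoids by a fixed factor changes the seminorms of Definition \ref{defG} only by a constant.

\begin{lemma}\label{geo}
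The following hold:
\begin{itemize}
\item[(a)] $\rho\,\Sigma(t)z\in\sqrt K\,E_t(\rho)$ if $t$ is good and $|z|\le1$;
\item[(b)] $E_t(\rho)\subset C(\rho/r)E_t(r)$ if $\rho\le r$;
\item[(c)] $E_t(\rho)\subset CE_s(\rho)$ if $0\le s-t\le\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates (G). Part (b) is trivial if $2\rho^2>r^2$. Otherwise, (G) gives $\Sigma(t')\Sigma(t')^*\le2Kr^{-2}\Cc(t,t+r^2)$ for a.e.\ $t'\in[t,t+\rho^2]$, and we integrate in $t'$.

For (c), put $s'=s+\rho^2$. By (G), the matrix $(s'-t')^{-K}\Cc(t',s')$ is non-decreasing in $t'<s'$. Hence $\Cc(t,t+\rho^2)\le\Cc(t,s')\le2^K\Cc(s,s')$.
\end{proof}

\begin{lemma}\label{emb}
Let $t$ be good, $\theta\in\,]0,1[$, $\phi\in C_b$ and $U=\|\phi\|^{(3)}_{t,2+\theta}<\infty$. Then $\nS\phi,\nS^2\phi\in C_b$, and
\[
 \|\nS\phi\|^{(2)}_{t,1+\theta}+\|\nS^2\phi\|^{(1)}_{t,\theta}\le C_\theta U.
\]
If a sequence in $C_b$ is bounded in $\|\cdot\|^{(3)}_{t,2+\theta}$ and converges locally uniformly, then so do these two derivatives.
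\end{lemma}

\begin{proof}
Suppose first that $\phi\in C_b^\infty$. Let $k=\Sigma(t)z$ with $|z|\le1$, and put $Q_\rho=\rho^{-2}\delta^2_{\rho k}\phi$. The identity $\delta_{2h}^2-4\delta_h^2=(\tau_h+3)\delta_h^3$ and Lemma \ref{geo}(a) give $\|Q_\rho-Q_{\rho/2}\|\le CU\rho^\theta$. Summing over dyadic scales,
\[
 \|\partial_k^2\phi-Q_\rho\|\le CU\rho^\theta .
\]
With $\rho=\sqrt T$, this bounds $\|\partial_k^2\phi\|$. For $h\in E_t(\rho)$ we have $\|\delta_hQ_\rho\|\le CU\rho^\theta$, hence $\|\delta_h\partial_k^2\phi\|\le CU\rho^\theta$. Polarization gives the bound on the Hessian. The bound on the gradient follows from
\[
 \partial_k\phi=\rho^{-1}\delta_{\rho k}\phi-\rho^{-1}\int_0^\rho(\rho-\lambda)\,\tau_{\lambda k}\partial_k^2\phi\,d\lambda .
\]
These formulas express $\partial_k\phi$ and $\partial_k^2\phi$ as uniform limits of difference quotients, at a rate controlled by $U$. This proves the convergence statement for smooth functions. Mollification then extends both assertions to $C_b$.
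\end{proof}

\subsection{H\"older estimates for regular solutions}

Set $\nu=\frac12\big(2-\beta+\min\{\alpha,\beta/2\}\big)$ if $\beta\le2$, and $\nu=0$ if $\beta>2$.

\begin{proposition}\label{frozen}
Under the assumptions of Theorem \ref{thB}(i), let the coefficients be smooth and let $u$ be regular. Put $\Psi=\varphi+\Phi$. For $t<\tau\le T$ and $\beta\in[0,2+\alpha]$,
\begin{align}
 \Phi(t)&\le C(\tau-t)^{-\nu}\|u(\tau)\|^{(3)}_{\tau,\beta}+C\int_t^\tau(s-t)^{\frac\alpha2-1}\Psi(s)\,ds\qquad\text{if $t$ is good},\label{I}\\
 [u(t)]^{(3)}_{t,2+\alpha}&\le C(\tau-t)^{-\frac{2+\alpha-\beta}2}\|u(\tau)\|^{(3)}_{\tau,\beta}+C\sup_{0<\eta\le\tau-t}\frac1\eta\int_t^{t+\eta}\Psi(s)\,ds.\label{II}
\end{align}
\end{proposition}

\begin{proof}
Fix $x_0$. Let $\widetilde\Lo$ be the operator whose coefficients $A,b,c$ are frozen at $x=x_0$, and let $\widetilde P_{t,s}$ be its propagator. Then
\begin{equation}\label{duh}
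 u(t)=\widetilde P_{t,\tau}u(\tau)-\int_t^\tau\widetilde P_{t,s}F(s)\,ds,\qquad F=f+(\widetilde\Lo-\Lo)u .
\end{equation}
Put $r=\sqrt{s-t}$ and $|y|_{t,\rho}=\inf\{\lambda>0:y\in\lambda E_t(\rho)\}$. Up to a bounded factor independent of $x$, we have $\widetilde P_{t,s}\phi(x)=\E\phi(x+Z)$. Here $Z$ is Gaussian, with covariance $\widetilde\Cc(t,s)$ as in Lemma \ref{band} and mean $\int_t^s\Sigma(r')b(r',x_0)dr'$. By the Cauchy--Schwarz inequality, the mean lies in $CE_t(r)$. Hence $\E|Z|_{t,r}^2\le C$. By \eqref{ibp}, for $k_i\in E_t(r)$, $n\le3$ and any constant $a_0$,
\begin{equation}\label{ker}
 |\partial_{k_1}\cdots\partial_{k_n}\widetilde P_{t,s}\phi(x)|\le C\big(\E|\phi(x+Z)-a_0|^2\big)^{1/2},\qquad n\ge1 .
\end{equation}

\smallskip\noindent\emph{The source term.} For $\rho\ge r$, the H\"older assumptions and Lemma \ref{geo}(c) give
\begin{equation}\label{osc}
 |F(s,x_0+y)-F(s,x_0)|\le C\Psi(s)\rho^\alpha(1+|y|_{t,\rho}).
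\end{equation}
Only the supremum norms of the derivatives of $u$ enter here, because the coefficients of $\widetilde\Lo-\Lo$ vanish at $x_0$. We take $a_0=F(s,x_0)$ in \eqref{ker}. At good times, Lemma \ref{geo}(a) and \eqref{osc} with $\rho=r$ give
\begin{equation}\label{src1}
 |\nabla^2_{\Sigma(t)}\widetilde P_{t,s}F(s)(x_0)|\le Cr^{\alpha-2}\Psi(s).
\end{equation}
Next let $h_1,h_2,h_3\in E_t(\rho)$. We claim that
\[
 |\delta_{h_1}\delta_{h_2}\delta_{h_3}\widetilde P_{t,s}F(s)(x_0)|\le C\Psi(s)\cdot\begin{cases}\rho^\alpha,&r\le\rho,\\ \rho^3r^{\alpha-3},&r>\rho.\end{cases}
\]
The first bound follows directly from \eqref{osc}. For the second, use Lemma \ref{geo}(b), estimate \eqref{ker} at the points of $x_0+3E_t(\rho)$, and \eqref{osc} with radius $r$. We integrate over $s\in[t,\tau]$, splitting the range $s-t>\rho^2$ dyadically. Since $\alpha<1$, the result is at most $\rho^{2+\alpha}$ times the last term of \eqref{II}.

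\smallskip\noindent\emph{The terminal term.} Now let $r=\sqrt{\tau-t}$, $\phi=u(\tau)$, $U=\|\phi\|^{(3)}_{\tau,\beta}$ and $\widetilde P=\widetilde P_{t,\tau}$. We claim that
\begin{equation}\label{term}
 [\widetilde P\phi]^{(3)}_{t,\beta'}\le Cr^{\beta-\beta'}U,\qquad\beta\le\beta'\le3 .
\end{equation}
Let $h_i\in E_t(\rho)$. If $\rho\ge r$, Lemma \ref{geo}(c) gives $\|\delta_{h_1}\delta_{h_2}\delta_{h_3}\widetilde P\phi\|\le CU\rho^\beta\le CUr^{\beta-\beta'}\rho^{\beta'}$.

For $\rho<r$, take $k\in E_t(r)$ and write $\phi=\phi_1-\phi_2$, where
\[
 \phi_2=\int_{[0,1]^3}\delta^3_{(\lambda_1+\lambda_2+\lambda_3)k}\phi\,d\lambda,\qquad\text{so that}\qquad
 \partial_k^3\phi_1=\sum_{l=1}^3(-1)^{l+1}\binom3l\,l^{-3}\,\delta^3_{lk}\phi .
\]
By Lemma \ref{geo}(c), $\|\phi_2\|+\|\partial_k^3\phi_1\|\le CUr^\beta$. Since $\widetilde P$ commutes with $\partial_k$, this and \eqref{ker} give $\|\partial_k^3\widetilde P\phi\|\le CUr^\beta$. By polarization and Lemma \ref{geo}(b),
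\[
 \|\delta_{h_1}\delta_{h_2}\delta_{h_3}\widetilde P\phi\|\le CU(\rho/r)^3r^\beta\le CUr^{\beta-\beta'}\rho^{\beta'} .
\]
This proves \eqref{term}. Taking $\beta'=2+\alpha$ and using \eqref{duh}, we obtain \eqref{II}, because $x_0$ is arbitrary.

Finally, $\|\nabla^2_{\Sigma(t)}\widetilde P\phi\|\le Cr^{-2\nu}U$ at good times. For $\beta=0$, this follows from \eqref{ker} and Lemma \ref{geo}(a). For $\beta>0$, it follows from Lemma \ref{emb} and \eqref{term} with $\beta'=\beta+2\nu\in\,]2,3[$. Together with \eqref{src1}, this bounds $\|\nS^2u(t)\|$ by the right-hand side of \eqref{I}. The other terms of $\Phi(t)$ are bounded by \eqref{mp} and \eqref{landau}.
\end{proof}

\subsection{The classical setting}\label{s43}

We return to the original variables.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Lambda_\rho=\operatorname{diag}(\rho^{w_1},\dots,\rho^{w_N})$ and $B_\rho=\rho^2\Lambda_\rho^{-1}B\Lambda_\rho$. The matrix $B_\rho$ extends continuously to $\rho=0$ and has the same subdiagonal blocks as $B$. As in \cite{LP},
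\[
 \Lambda_\rho^{-1}\Cc(t,t+\rho^2)\Lambda_\rho^{-1}=\int_0^1e^{-rB_\rho}\Sigma\Sigma^*e^{-rB_\rho^*}dr .
\]
By Kalman's criterion and compactness, the right-hand side is bounded and uniformly positive definite for $0\le\rho\le\sqrt T$. So $E_t(\rho)$ is comparable to $\{|h|_B\le\rho\}$, and $\|\cdot\|^{(1)}_{t,\alpha}$ is equivalent to the norm of $\Ca^\alpha$. Condition (R) holds with $\kappa=\alpha/(2q+1)$. By Remark \ref{remG}, condition (G) holds and all times are good.

For $\phi\in\Ca^\beta$ with $\beta>0$, the definition of the norm and Taylor's formula in the first $d$ variables give
\begin{equation}\label{taylor}
 |\phi(x+h)-T_x\phi(h)|\le C\|\phi\|_{\Ca^\beta}|h|_B^\beta .
\end{equation}
Here $T_x\phi$ is the Taylor polynomial of $\phi$ in those variables, of degree $\lceil\beta\rceil-1\le2$. Third differences annihilate it, so $\|g\|^{(3)}_{T,\beta}\le C\|g\|_{\Ca^\beta}$. For $\beta=0$ this is trivial. Thus Theorem \ref{thB} applies.

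Denote by $U$ the bracket on the right of \eqref{C1}. For all $0<s<t$ we obtain
\[
 \|u(s)\|^{(3)}_{s,2+\alpha}+\|\nabla_du(s)\|^{(2)}_{s,1+\alpha}+\|\nabla_d^2u(s)\|_{\Ca^\alpha}\le CU .
\]
Along a coordinate of weight $w_i\ge3$, the third differences of $u(s)$ have H\"older order $(2+\alpha)/w_i<1$, and the second differences of $\nabla_du(s)$ have order $(1+\alpha)/w_i<1$. By Marchaud's inequality \cite[Chapter 2, Section 8]{DL}, for a bounded function such a bound of order less than one passes to first differences. Hence $\|u(s)\|_{\Ca^{2+\alpha}}\le CU$, and the equation gives $\|Yu(s)\|_{\Ca^\alpha}\le CU$.

It remains to estimate the increments along $Y$. Let $0<s<s'<t$, and put $\rho^2=s'-s$, $x'=e^{\rho^2B}x$ and $h=\rho\Sigma z$ with $|z|\le1$. For $0\le r\le1$ we have $e^{r\rho^2B}h=\Lambda_\rho e^{rB_\rho}\Sigma z$, so that $|e^{r\rho^2B}h|_B\le C\rho$. Integrating $Yu$ along the trajectories from $x$ and from $x+h$, we find
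\[
 \big|\delta_{e^{\rho^2B}h}u(s',x')-\delta_hu(s,x)\big|\le CU\rho^{2+\alpha}.
\]
The first $d$ components of $e^{\rho^2B}h$ equal $\rho z+O(\rho^3)$. Expanding both increments by \eqref{taylor}, we get
\[
 \Big|\rho\,\big\langle\nabla_du(s',x')-\nabla_du(s,x),z\big\rangle+\tfrac12\rho^2\big\langle\big(\nabla_d^2u(s',x')-\nabla_d^2u(s,x)\big)z,z\big\rangle\Big|\le CU\rho^{2+\alpha}
\]
for all $|z|\le1$. Separating the odd and even parts in $z$ gives the two remaining bounds in \eqref{C1}.
\end{proof}

\end{document}
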